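# Exact excursion set geometry for stable and infinitely divisible random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean Euler characteristic of a Gaussian excursion set is known exactly, whereas for stable random fields only its leading term at high levels has been available. We prove an exact formula, valid at every level and in every dimension, for smooth, non-degenerate, stationary infinitely divisible fields under a mild moment condition. All smooth, non-degenerate, stationary symmetric stable fields are covered. Under isotropy the formula gives all the mean Lipschitz-Killing curvatures.

We evaluate it for sub-Gaussian, harmonisable and concatenated-harmonisable fields and for a class of moving averages. In the harmonisable case it reveals a phase transition at $\alpha=1$, and shows that mean crossing rates determine the law of the field.

## 1. Introduction

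This paper concerns the excursion sets
$$
A_u\equiv A_u(f,M)=\{t\in M: f(t)\ge u\}
$$
of a smooth stationary random field $f:\mathbb R^N\to\mathbb R$ over a compact convex set $M$. We want the mean values of their Euler characteristic $\chi(A_u)$ and of their other Lipschitz-Killing curvatures.

For Gaussian fields, and for functions of them, these means are known exactly for all $u$ [5]. Adler, Samorodnitsky and Taylor [3] began the study of stable fields. They saw no prospect of exact formulae in a setting where even the marginal density has no closed form, and instead found the leading term as $u\to\infty$ for three classes of fields. This extended the one-dimensional results of [1, 2]. It was later carried over to infinitely divisible fields with regularly varying Lévy measures [4], again at high levels only.

For smooth infinitely divisible fields that are not Gaussian-related, the exact results that we know of are confined to low dimensions. Crossings on the line were studied through characteristic functions in [8, 16]. For planar shot noise, Lachièze-Rey [15] and Biermé and Desolneux [9] obtained the mean Euler characteristic in a form integrated over the level. In general dimension there are the saddlepoint and Edgeworth expansions of [10, 14] for nearly Gaussian fields. These last papers share with ours the idea of reading the Kac-Rice integrand off the cumulant function of the field and its derivatives.

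We show that exact formulae exist in all dimensions, heavy tails included. Theorem 3.1 expresses $\mathbb E\chi(A_u)$ through the Lévy-Khintchine exponent of $(f,\nabla f,\nabla^2f)$ at one point. It needs no Morse assumption, and the existence of the expectation is part of the conclusion.

The formula also sees much that first order asymptotics miss. For harmonisable fields, [3] showed that the curvatures $\mathcal L_k(M)$ with $k\ge2$ do not contribute at order $u^{-\alpha}$. We find the orders at which they do contribute. Their coefficients decay like
$$
u^{-k\alpha}\quad(\alpha<1),\qquad u^{-k}(\log u)^{k-1}\quad(\alpha=1),\qquad u^{-(k-1+\alpha)}\quad(\alpha>1),
$$
apart from isolated values of $\alpha<1$ at which the constant vanishes and changes sign.

There are two restrictions. Our non-degeneracy condition excludes shot noise with an atom in its marginal law, which the planar results allow. Also, when $\nabla^2f$ has no $N$-th moment, the general formula contains a limit in a damping parameter. We evaluate that limit for the stable classes named in the abstract.

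Section 2 sets up the geometry and Section 3 contains the main theorem. Sections 4–6 treat stable fields, and Section 7 passes to the remaining curvatures. Three technical lemmas are proved in an appendix.

## 2. Euler characteristics and Lipschitz-Killing curvatures

Throughout, $M\subset\mathbb R^N$ is compact, convex and non-empty, and $T=\prod_i[0,T_i]$ is a rectangle. We write $\mathcal O_k$ for the set of $k$-dimensional facets of $T$ that contain the origin. A facet $J\in\mathcal O_k$ has volume $|J|$ and linear span $\mathbb R^J$, and $\sigma(J)$ is the set of indices of the axes in that span.

The curvatures $\mathcal L_k(M)$ are defined by Steiner's formula, which we use in the form
$$
\int_{\mathbb R^N}h(\operatorname{dist}(x,M))\,dx=\sum_{k=0}^N\mathcal L_k(M)\int_{\mathbb R^{N-k}}h(|y|)\,dy .
$$
An integral over $\mathbb R^0$ means evaluation at $0$.

Let $t(x)$ be the point of $M$ nearest to $x$, and put $n(x)=x-t(x)$. The map $t$ is Lipschitz. Its derivative $D(x)$ exists almost everywhere, is symmetric, and satisfies $0\le D\le I$ and $D(x)n(x)=0$. Let $e_k(x)$ be the coefficient of $s^k$ in $\det(I-D(x)+sD(x))$.

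For $s>0$, the map $x\mapsto n(x)+s\,t(x)$ is a Lipschitz bijection of $\mathbb R^N$ that sends $x$ to a point at distance $|n(x)|$ from $sM$. Changing variables in Steiner's formula for $sM$ and comparing powers of $s$ gives
$$
\int_{\mathbb R^N} e_k(x)\,h(|n(x)|)\,dx=\mathcal L_k(M)\int_{\mathbb R^{N-k}}h(|y|)\,dy. \tag{2.1}
$$

To treat the interior and the boundary of $M$ together we use Robinson's normal map [17]. For $f$ of class $C^2$ near $M$, this map and its derivative are
$$
F(x)=n(x)-\nabla f(t(x)),\qquad F'(x)=I-D(x)-\nabla^2f(t(x))D(x).
$$
Call $u$ *regular* if no $x$ satisfies both $F(x)=0$ and $f(t(x))=u$. Fix a smooth probability density $\phi$ supported in the unit ball, and let $\phi_\varepsilon(y)=\varepsilon^{-N}\phi(y/\varepsilon)$.

**Lemma 2.1.** *If $u$ is regular, then $A_u$ is homotopy equivalent to a compact manifold with boundary, and for all small $\varepsilon$,*
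$$
\chi(A_u)=Y_\varepsilon:=\int_{\mathbb R^N}1_{\{f(t(x))>u\}}\,\phi_\varepsilon(F(x))\det F'(x)\,dx. \tag{2.2}
$$
*With the indicator removed, the integral equals $1$ for every $\varepsilon$.*

**Proof.** Since $F(x)-x$ is bounded, $F$ is proper and has degree one. This gives the last claim. For small $\varepsilon$, $Y_\varepsilon$ is the Brouwer degree at $0$ of $F$ on $\{f\circ t>u\}$, and we need to identify that degree.

Choose $\gamma>0$ so small that $s\mapsto f(s)-|z-s|^2/2\gamma$ is strictly concave on $M$. Let $f_\gamma(z)$ be its maximum over $M$, attained at $s(z)$. Then $s(\cdot)$ is continuous, and $f_\gamma$ is $C^1$ with $\nabla f_\gamma(z)=(s(z)-z)/\gamma$.

The compact set $K=\{f_\gamma\ge u\}$ contains $A_u$, and $s$ maps $K$ into $A_u$. For $z\in K$, the segment from $z$ to $s(z)$ lies in $K$, because moving towards $s(z)$ reduces the penalty. For $z\in A_u$, it lies in $A_u$, by concavity. Hence $K$ and $A_u$ are homotopy equivalent.

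Put $\Phi(x)=t(x)+\gamma F(x)$. The first order condition for a maximum shows that $s(\Phi(x))=t(x)$, and that $\Phi$ is a homeomorphism with inverse $z\mapsto s(z)+\nabla f(s(z))+(z-s(z))/\gamma$. It has degree one, since $\Phi(x)-\gamma x$ is bounded. Moreover,
$$
-\nabla f_\gamma\circ\Phi=F,\qquad f_\gamma\circ\Phi=f\circ t-\tfrac\gamma2|F|^2 .
$$
Thus $u$ is a regular value of $f_\gamma$. By the Poincaré-Hopf theorem, $\chi(K)$ is the degree of $-\nabla f_\gamma$ on $\{f_\gamma>u\}$, which is the degree of $F$ on $\{f\circ t-\frac\gamma2|F|^2>u\}$. This set contains the same zeros of $F$ as $\{f\circ t>u\}$, so excision completes the proof. ∎

## 3. Infinitely divisible excursion set geometry

We make two assumptions on the stationary field $f$.

**(A)** For some integer $d\ge2$, $f$ has $C^d$ paths and is, for every $m$, distributed as a sum of $m$ i.i.d. fields with $C^d$ paths. Furthermore, $\mathbb E\|f\|_{C^d([0,1]^N)}^{N/(d-1)}<\infty$.

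**(B)** The characteristic function of $(f(0),\nabla f(0))$ decays faster than any power.

For $C^\infty$ fields, (A) asks only that the norms have a moment of some fixed positive order.

To state the theorem we need some notation. Let $X=(Z,H)$, where $Z=(f(0),\nabla f(0))$ and $H=\nabla^2f(0)$. Write $\eta=(\zeta,B)$, where $\zeta=(\theta,\xi)\in\mathbb R\times\mathbb R^N$ and $B$ is an arbitrary $N\times N$ matrix. The Lévy-Khintchine exponent $\psi$ of $X$ is defined by
$$
e^{\psi(\eta)}=\mathbb E\exp i\Big(\theta f(0)+\xi\cdot\nabla f(0)+\sum_{a,b}B_{ab}f_{ab}(0)\Big).
$$
Let $\nu$ be the Lévy measure of $X$.

For index sets $I,K$ of equal size $p\ge1$, let $\partial_{IK}=\det(\partial/\partial B_{ab})_{a\in I,b\in K}$. When the derivatives exist, the *minors* of $\psi$ are
$$
\psi_{IK}(\zeta)=i^p\,\partial_{IK}\psi(\zeta,0).
$$
For $p\ge3$ this is $\int e^{i\zeta\cdot z}\det(-H_{IK})\,\nu(dz,dH)$. For $p=1,2$ there are also terms from the drift, the compensator and the Gaussian part.

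For any array $(c_{IK})$ put
$$
[c]_{J,j}=\frac1{j!}\sum\operatorname{sgn}(I_1,\dots,I_j)\operatorname{sgn}(K_1,\dots,K_j)\prod_{l=1}^jc_{I_lK_l}.
$$
The sum is over pairs of ordered partitions of $\sigma(J)$ into $j$ non-empty blocks with $|I_l|=|K_l|$. The signs are those of the permutations obtained by listing the blocks in turn, each in increasing order. By the chain rule and Laplace's expansion, for $J\in\mathcal O_k$,
$$
\mathcal D_J(\zeta):=i^k\,\partial_{\sigma(J)\sigma(J)}e^{\psi}\big|_{B=0}=e^{\psi(\zeta,0)}\sum_{j=1}^k[\psi_{\cdot\cdot}(\zeta)]_{J,j}. \tag{3.1}
$$

Heavy tails can destroy the differentiability of $\psi$. A *damping* is a family of measurable functions $\tau_\delta$ with values in $[0,1]$ such that
$$
\lambda_\delta:=\int(1-\tau_\delta)\,d\nu\to0\quad\text{as }\delta\downarrow0,\qquad \int_{|X|>1}|X|^p\tau_\delta\,d\nu<\infty\quad\text{for all }p .
$$
The damped exponent
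$$
\psi^\delta(\eta)=\psi(\eta)-\int e^{i\eta\cdot X}(1-\tau_\delta)\,d\nu
$$
is smooth. A superscript $\delta$ will indicate that $\psi^\delta$ replaces $\psi$. The *standard damping* is $\tau_\delta=e^{-\delta^2|X|^2/2}$. In the absence of a Gaussian part it gives $\psi^\delta(\eta)=\mathbb E\psi(\eta+\delta W)$, with $W$ standard normal.

Finally, isotropy means invariance in law under all rigid motions, including reflections. In that case define, at $\zeta=(\theta,re_1)$ and for $0\le p\le N-1$,
$$
\psi_p^{\parallel}=\psi_{II}\ \text{ with } I=\{1,\dots,p+1\},\qquad \psi_p^{\perp}=\psi_{II}\ \text{ with } I=\{2,\dots,p+1\},
$$
where $\psi_0^\perp=\psi(\zeta,0)$. Put $\Psi^\parallel(a)=\sum_p\psi_p^\parallel a^p/p!$, and define $\Psi^\perp(a)$ similarly. We write $[a^m]$ for the coefficient of $a^m$, and $s_k$ for the area of the unit sphere in $\mathbb R^k$.

**Theorem 3.1.** *Assume (A) and (B). For every $u\in\mathbb R$, $\chi(A_u(f,T))$ is well defined and integrable, and*
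$$
\mathbb E\chi(A_u(f,T))=\mathbb P\{f(0)\ge u\}+\sum_{k=1}^N\sum_{J\in\mathcal O_k}|J|\,\rho_J(u). \tag{3.2}
$$
*Here, for any damping,*
$$
\rho_J(u)=\frac1\pi\int_0^\infty\operatorname{Im}\big(e^{-i\theta u}R_J(\theta)\big)\frac{d\theta}\theta,\qquad
R_J(\theta)=\lim_{\delta\downarrow0}\frac1{(2\pi)^k}\int_{\mathbb R^J}\mathcal D^\delta_J(\theta,\xi)\,d\xi , \tag{3.3}
$$
*the first integral being understood as an improper one.*

*If $f$ is isotropic, then $\rho_J=\rho_k$ and $R_J=R_k$ depend only on $k$. With $\rho_0(u)=\mathbb P\{f(0)\ge u\}$, we have, for every compact convex $M$,*
$$
\mathbb E\chi(A_u(f,M))=\sum_{k=0}^N\mathcal L_k(M)\rho_k(u), \tag{3.4}
$$
*and, for any rotation invariant damping,*
$$
R_k(\theta)=\lim_{\delta\downarrow0}\frac{(k-1)!\,s_k}{(2\pi)^k}\int_0^\infty r^{k-1}\,[a^{k-1}]\Big\{\Psi^{\parallel,\delta}(a)\,e^{\Psi^{\perp,\delta}(a)}\Big\}\,dr. \tag{3.5}
$$

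*If $\mathbb E|H|^N<\infty$, then (3.3) and (3.5) hold with no damping and no limit.*

Before the proof, we look at what the formula says. For an isotropic, centred Gaussian field with variance $\sigma^2$ and second spectral moment $\lambda_2$,
$$
\Psi^\parallel=i\theta\lambda_2,\qquad \Psi^\perp(a)=-\tfrac12(\sigma^2\theta^2+\lambda_2r^2)+i\theta\lambda_2a .
$$
So $R_k(\theta)=(\lambda_2/2\pi)^{k/2}(i\theta)^ke^{-\sigma^2\theta^2/2}$, and (3.3) returns the Hermite functions of [5].

For a moving average of a Schwartz kernel $g\not\equiv0$ against tempered stable or normal inverse Gaussian noise with exponent $G$, no damping is needed, and
$$
\psi_{IK}(\theta,\xi)=i^p\int G^{(p)}(\theta g+\xi\cdot\nabla g)\,\det(\nabla^2g)_{IK}\,dt .
$$

In general, each block in (3.1) is a group of rows of the Hessian supplied by a single jump, and the remaining jumps produce the factor $e^\psi$. The structure resembles that of the Miles-Davy formulae for Boolean models [19], with sums of functions in place of unions of sets.

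**Proof of Theorem 3.1.** Lemma 8.1 provides a canonical family of finite measures $P_z(dH)$, $z=(w,y)\in\mathbb R\times\mathbb R^N$, such that $X$ has law $P_z(dH)\,dz$. For $u\in[-\infty,\infty)$ put
$$
I_M(u)=\int_{\mathbb R^N}\int_u^\infty\int\det\big(I-D(x)-HD(x)\big)\,P_{(w,n(x))}(dH)\,dw\,dx .
$$
Let $\bar I_M$ be the same integral with $u=-\infty$ and the absolute value of the determinant.

*Step 1: conditioning on the large jumps.* Take a closed cube $Q$ whose interior contains $M$ and $[0,1]^N$. By the Lévy-Khintchine representation in the Banach space $C^d(Q)$ [6], we may write $f=f_1+f_2$ with independent summands. Here $f_2$ is compound Poisson, with some rate $\lambda$, and $f_1$ is infinitely divisible with Lévy measure carried by the unit ball. The norm of $f_1$ has moments of all orders [12]. By (A), stationarity and independence, $\mathbb E\|f_2\|^{N/(d-1)}<\infty$.

Characteristic functions of $f_2$ have modulus at least $e^{-2\lambda}$. Therefore $(f_1(t),\nabla f_1(t))$ satisfies (B), uniformly in $t\in Q$. By Lemma 8.1(iii), the measures $P^1_{t,z}$ associated with $f_1$ at $t$ satisfy
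$$
\int(1+|H|)^pP^1_{t,z}(dH)\le C_{p,L}(1+|z|)^{-L}\qquad\text{for all }p,L\text{ and all }t\in Q. \tag{3.6}
$$

Conditionally on $f_2$, the field $f$ is a deterministic shift of $f_1$, so Lemma 8.2 applies to it. By Lemma 8.1(ii) and stationarity, averaging the shifted measures over $f_2$ gives $P_z$, whatever the value of $t$. Fubini's theorem now shows that, provided $\bar I_M<\infty$,
$$
\mathbb E|\chi(A_u)|\le\bar I_M,\qquad \mathbb E\chi(A_u)=I_M(u),\qquad I_M(-\infty)=1. \tag{3.7}
$$

*Step 2: rectangles.* For almost every $x$ such that $t(x)$ is interior to a face of $T$ parallel to $J$, $D(x)$ is the orthogonal projection onto $\mathbb R^J$. The determinant in $I_T$ is then $\det(-H_J)$, where $H_J$ is the submatrix indexed by $\sigma(J)$. The normal cones of the faces parallel to $J$ tile $J^\perp$. Hence $\bar I_T=\sum_J|J|\bar\rho_J$ and, when this is finite, $I_T(u)=\sum_J|J|\rho_J(u)$, where we now define
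$$
\rho_J(u)=\int_u^\infty\int_{J^\perp}\int\det(-H_J)\,P_{(w,y)}(dH)\,dy\,dw, \tag{3.8}
$$
and $\bar\rho_J$ is the corresponding absolute integral over all $w$. The term with $k=0$ is $\mathbb P\{f(0)\ge u\}$.

For $k\ge1$, Lemma 8.1(ii) and (3.6) give, for every $t\in Q$,
$$
\bar\rho_J\le C\,\mathbb E\Big\{\mathcal J\big(\nabla_J^2f_2(t)\big)\big(1+|\nabla_Jf_2(t)|\big)^{-k-1}\Big\},
$$
where $\mathcal J(A)$ is one plus the sum of the absolute values of all minors of $A$. Integrate over $t$ in the unit cube of $\mathbb R^J$ and apply Lemma 8.3. This yields
$$
\bar\rho_J\le C\,\mathbb E(1+\|f_2\|)^{k/(d-1)}<\infty .
$$
So (3.2) holds with the definition (3.8). Since $I_T(-\infty)=1$ for all side lengths, we also obtain $\rho_J(-\infty)=0$ for $k\ge1$.

*Step 3: the Fourier transform.* Define
$$
R_J(\theta)=\int_{\mathbb R}e^{i\theta w}\int_{J^\perp}\int\det(-H_J)\,P_{(w,y)}(dH)\,dy\,dw .
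$$
This is the Fourier transform of an integrable function of total mass zero whose tail integral is $\rho_J$. The first formula in (3.3) is therefore the Gil-Pelaez inversion formula.

Now $\psi^\delta+\lambda_\delta$ is the exponent of an infinitely divisible vector $X^\delta$ with Lévy measure $\tau_\delta\nu$. It has moments of all orders, and it satisfies (B) because $|\psi^\delta-\psi|\le\lambda_\delta$. Let $P_z^\delta$ be $e^{-\lambda_\delta}$ times the measures associated with $X^\delta$.

The vector $X$ is distributed as $X^\delta$ plus an independent compound Poisson vector of rate $\lambda_\delta$. Hence $P^\delta_z\le P_z$, by Lemma 8.1(ii). By (8.1), the total mass of $P^\delta_z$ tends to that of $P_z$, so $P_z^\delta\to P_z$ in total variation. Since $\bar\rho_J<\infty$, dominated convergence shows that $R_J(\theta)$ is the limit of the same expression computed with $P^\delta$.

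By Lemma 8.1(iii), $z\mapsto\int\det(-H_J)P^\delta_z(dH)$ is a Schwartz function with Fourier transform $\mathcal D_J^\delta$. Fourier inversion in the variables of $\mathbb R^J$ gives the second formula in (3.3).

Suppose that $\mathbb E|H|^N<\infty$. Then the minors of $\psi$ exist and are $O(1+|\zeta|)$. For the standard damping,
$$
|\psi_{IK}^\delta-\psi_{IK}|\le C\int|H|^p(1-\tau_\delta)\,d\nu\to0 .
$$
By (B), the limit in (3.3) may be taken inside the integral.

*Step 4: isotropy.* By (8.1), $P_{(w,Oy)}$ is the image of $P_{(w,y)}$ under $H\mapsto OHO^{\mathsf T}$, for every orthogonal $O$. In an orthonormal eigenbasis of $D(x)$, with eigenvalues $\beta_l$,
$$
\det(I-D-HD)=\sum_{E\subset\{1,\dots,N\}}\ \prod_{l\in E}\beta_l\prod_{l\notin E}(1-\beta_l)\,\det(-H_E).
$$
The weights are non-negative, and those with $|E|=k$ add up to $e_k(x)$. If $E$ has positive weight, its eigenvectors are orthogonal to $n(x)$.

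The integral of $\det(-H_E)$ against $P_{(w,n(x))}$ therefore equals $\int\det(-H_J)P_{(w,y)}(dH)$, for any $J\in\mathcal O_k$ and any $y\in J^\perp$ with $|y|=|n(x)|$. The same is true with absolute values. By (2.1),
$$
\bar I_M\le\sum_k\mathcal L_k(M)\bar\rho_k<\infty,\qquad I_M(u)=\sum_k\mathcal L_k(M)\rho_k(u), \tag{3.9}
$$
and (3.4) follows from (3.7).

It remains to derive (3.5). Take $\sigma(J)=\{1,\dots,k\}$. For $\xi\in\mathbb R^J$, $\mathcal D_J^\delta(\theta,\xi)$ depends only on $\theta$ and $r=|\xi|$, so let $\xi=re_1$. If $I\ne K$, some index other than $1$ lies in exactly one of these sets. Reflecting that coordinate shows that $\psi^\delta_{IK}=0$.

By permutation symmetry, $\psi^\delta_{II}$ depends only on $|I|$ and on whether $1\in I$. Thus (3.1) is a sum over single partitions of $\{1,\dots,k\}$. Separate the block containing $1$ and apply the exponential formula to the others. The result is
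$$
\mathcal D_J^\delta=(k-1)!\,[a^{k-1}]\big\{\Psi^{\parallel,\delta}e^{\Psi^{\perp,\delta}}\big\},
$$
and polar coordinates give (3.5). ∎

## 4. Stable fields

Let $f$ be stationary and symmetric $\alpha$-stable (S$\alpha$S), with $0<\alpha<2$ and with $C^d$ paths for some $d>1+N/\alpha$. Assume that $Z$ is not concentrated on a hyperplane. Norms of stable vectors have moments of all orders below $\alpha$ [11], so (A) holds. Condition (B) holds because $\psi(\zeta,0)\le-c|\zeta|^\alpha$. Hence **Theorem 3.1 applies to every such field.**

We now remove the damping. Put $S(v)=-\psi(1,v,0)$. Suppose that, for some damping, there are real functions $C_{IK}$ such that for each $\theta>0$,
$$
\psi^\delta_{IK}(\theta,\theta v)\to i^p\theta^{\alpha-p}C_{IK}(v),\qquad\text{with a bound that is polynomial in }v\text{ and uniform in small }\delta. \tag{4.1}
$$
Substitute $\xi=\theta v$ in (3.3). Dominated convergence then gives, for $\theta>0$,
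$$
R_J(\theta)=\Big(\frac i{2\pi}\Big)^k\sum_{j=1}^k\theta^{j\alpha}\int_{\mathbb R^J}[C(v)]_{J,j}\,e^{-\theta^\alpha S(v)}\,dv, \tag{4.2}
$$
and so
$$
\rho_J(u)=\frac1{\pi(2\pi)^k}\int_0^\infty\sin\Big(\frac{k\pi}2-\theta u\Big)\sum_{j=1}^k\theta^{j\alpha-1}\int_{\mathbb R^J}[C(v)]_{J,j}\,e^{-\theta^\alpha S(v)}\,dv\,d\theta. \tag{4.3}
$$

The three classes of [3] can be handled together. Let $\mathfrak m$ be a finite measure on the set of probability measures $\kappa$ on a fixed ball in $\mathbb R^N$. Call $f$ a *stable mixture of Gaussian fields* if
$$
\mathbb E\exp\Big(i\sum_la_lf(t_l)\Big)=\exp\Big\{-\int\Big(\int\Big|\sum_la_le^{i\omega\cdot t_l}\Big|^2\kappa(d\omega)\Big)^{\alpha/2}\mathfrak m(d\kappa)\Big\}.
$$
By its LePage series [18], such a field is conditionally Gaussian with compactly supported spectrum, and so has $C^\infty$ paths.

A point mass $\mathfrak m$ gives a band-limited sub-Gaussian field. Point masses $\kappa$ give the harmonisable fields. Taking $\kappa$ uniform on $N'$ i.i.d. frequencies gives the concatenated-harmonisable fields. Write $\Lambda=\Lambda(\kappa)=\int\omega\omega^{\mathsf T}\kappa(d\omega)$.

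**Theorem 4.1.** *Let $f$ be a stable mixture of Gaussian fields for which $\int\Lambda\,d\mathfrak m$ is non-singular. Then (3.2) and (4.3) hold for all $u$, with*
$$
S(v)=\int(1+v^{\mathsf T}\Lambda v)^{\alpha/2}\,d\mathfrak m,\qquad
C_{IK}(v)=\alpha\prod_{l=1}^{p-1}(2l-\alpha)\int(1+v^{\mathsf T}\Lambda v)^{\alpha/2-p}\det\Lambda_{IK}\,d\mathfrak m .
$$

As in the Gaussian case, only second order spectral moments appear. For concatenated-harmonisable fields $\Lambda$ has rank at most $N'$, so the terms of (4.3) with $j<k/N'$ are absent.

**Proof.** We have $\psi=-\int V_\kappa^{\alpha/2}\,d\mathfrak m$, where
$$
V_\kappa(\theta,\xi,B)=\int\big[(\theta-\omega^{\mathsf T}B\omega)^2+(\xi\cdot\omega)^2\big]\,\kappa(d\omega).
$$
The assumption on $\Lambda$ makes $\psi(\zeta,0)$ negative for $\zeta\neq0$, so Theorem 3.1 applies.

Fix $\theta>0$. There is a $c>0$, independent of $\xi$ and $\kappa$, such that $V_\kappa\ge\theta^2/4$ on the ball of radius $c\theta$ about $(\theta,\xi,0)$. On this ball $\psi$ is smooth, with derivatives bounded polynomially in $\xi$.

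Use the standard damping, so that $\psi^\delta$ is a Gaussian mollification of $\psi$. Split $\psi$ with a smooth cutoff supported in the ball and equal to $1$ near its centre. The derivatives of the mollified inner part converge at the centre, with polynomial bounds. Those of the outer part are $o(1)(1+|\xi|)^\alpha$, because $|\psi(\eta)|\le C|\eta|^\alpha$. By homogeneity, (4.1) holds with $C_{IK}(v)=\partial_{IK}\psi(1,v,0)$.

To compute this, write
$$
V_\kappa(1,v,B)=1+v^{\mathsf T}\Lambda v-2B\cdot\Lambda+\int(B\cdot\omega\omega^{\mathsf T})^2\kappa(d\omega).
$$
Applied to a product $\prod_{l=1}^p(B\cdot A_l)$, the operator $\partial_{IK}$ gives the coefficient of $x_1\cdots x_p$ in $\det(\sum_lx_lA_l)_{IK}$. This coefficient vanishes if two of the $A_l$ equal the same rank one matrix. So the last term of $V_\kappa$ contributes nothing to $\partial_{IK}V_\kappa^{\alpha/2}$ at $B=0$. What remains is a function of $B\cdot\Lambda$, and
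$$
\partial_{IK}\,h(B\cdot\Lambda)=h^{(p)}(B\cdot\Lambda)\det\Lambda_{IK}
$$
gives the stated formula. ∎

## 5. Harmonisable fields

Let $\mu$ be a finite, compactly supported measure on $\mathbb R^N$ that is not carried by a hyperplane through the origin. It need not have a density. The harmonisable field with control measure $\mu$ is the mixture for which $\mathfrak m$ is the image of $\mu$ under $\omega\mapsto\delta_\omega$. This normalisation of $\mu$ may differ from that of [3] by a constant factor. Put
$$
S(v)=\int\big(1+(v\cdot\omega)^2\big)^{\alpha/2}\mu(d\omega),\qquad
Q(v)=\alpha\int\big(1+(v\cdot\omega)^2\big)^{\alpha/2-1}\omega\omega^{\mathsf T}\mu(d\omega),
$$
and
$$
\Theta_k(x)=\frac1{\pi(2\pi)^k}\int_0^\infty\sin\Big(\frac{k\pi}2-\theta x\Big)\,\theta^{k\alpha-1}e^{-\theta^\alpha}\,d\theta .
$$

**Theorem 5.1.** *For every $u$ and every $J\in\mathcal O_k$ with $k\ge1$,*
$$
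\rho_J(u)=\int_{\mathbb R^J}\frac{\det Q_J(v)}{S(v)^k}\;\Theta_k\Big(\frac u{S(v)^{1/\alpha}}\Big)\,dv, \tag{5.1}
$$
*and the integral converges absolutely. As $u\to\infty$, the following hold.*

*(i) If $\alpha<1$ and $b=\int_{\mathbb R}(1+y^2)^{\alpha/2-1}dy$, then*
$$
u^{k\alpha}\rho_J(u)\to\frac{\Gamma(k\alpha)}{\pi\,k!}\sin\Big(\frac{k\pi(1-\alpha)}2\Big)\Big(\frac{\alpha b}{2\pi}\Big)^k\int\big|\det(\omega^1_J,\dots,\omega^k_J)\big|\,d\mu^{\otimes k}.
$$

*(ii) If $\alpha=1$, $\mu$ is rotation invariant and $k\ge2$, then $\rho_k(u)\sim c\,u^{-k}(\log u)^{k-1}$ for some $c>0$.*

*(iii) If $\alpha>1$, $\mu$ is rotation invariant and $k\ge2$, then $\rho_k(u)\sim c\,u^{-(k-1+\alpha)}$ for some $c>0$.*

The functions $\Theta_k$ play the part of the Hermite functions. In the Cauchy case they are rational:
$$
\Theta_k(x)=\frac{(k-1)!}{\pi(2\pi)^k}\operatorname{Im}\,(x-i)^{-k}\qquad(\alpha=1). \tag{5.2}
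$$

Part (i) has no Gaussian counterpart. For $k=3$ and $\alpha<1/3$, the density $\rho_3(u)$ is *negative* at all sufficiently high levels. At such a level, and in a large enough box, the handles of the excursion set outnumber its components on average.

There is a heuristic reason for the transition. One large wave produces parallel slabs, which carry no Euler characteristic per unit $k$-volume when $k\ge2$. If $\alpha<1$, the cheapest remedy is to have $k$ large waves at once, at a cost of $u^{-k\alpha}$. If $\alpha>1$, it is cheaper to have one large wave whose crests lie within $O(1)$ of the level, and to let the ordinary waves break them up. Cancellation between critical points in the other $k-1$ directions then costs a factor $u^{-(k-1)}$. The proof does not use this picture.

**Proof.** Here $\Lambda=\omega\omega^{\mathsf T}$ has rank at most one, so $C_{IK}=0$ for $p\ge2$. Only $j=k$ survives in (4.3), and $[C]_{J,k}=\det Q_J$. By the Cauchy-Binet formula,
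$$
\det Q_J(v)=\frac{\alpha^k}{k!}\int\det(\omega_J^1,\dots,\omega_J^k)^2\prod_{l=1}^k\big(1+(v\cdot\omega^l)^2\big)^{\alpha/2-1}\,d\mu^{\otimes k}. \tag{5.3}
$$
We have $S(v)\ge c(1+(v\cdot\omega)^2)^{\alpha/2}$ for all $\omega$ in the support of $\mu$. Substituting $y_l=v\cdot\omega^l$ therefore gives
$$
\int_{\mathbb R^J}\det Q_J\,S^{-k}\,dv\le C\int\big|\det(\omega^1_J,\dots,\omega_J^k)\big|\,d\mu^{\otimes k}<\infty .
$$
So the integrals in (4.3) may be interchanged, and rescaling $\theta$ yields (5.1).

If $\alpha<1$, the same substitution in (5.3) gives
$$
\int_{\mathbb R^J}\det Q_J\,dv=\frac{(\alpha b)^k}{k!}\int\big|\det(\omega_J^1,\dots,\omega_J^k)\big|\,d\mu^{\otimes k}.
$$
Part (i) now follows from Lemma 5.2 below and dominated convergence.

For (ii) and (iii), write $S(r)=S(re_1)$. The matrix $Q(re_1)$ is diagonal, with first entry $S'(r)/r$ and all other entries equal to
$$
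q(r)=\alpha\int_{\mathbb R}(1+r^2x^2)^{\alpha/2-1}h(x)\,dx,\qquad h(x)=c_N\int|\omega|\Big(1-\frac{x^2}{|\omega|^2}\Big)_+^{(N-1)/2}\mu(d\omega).
$$
Here $h$ is the density of $\omega_1$ under $\omega_2^2\,\mu(d\omega)$. It is continuous and compactly supported, and $h(0)>0$. Passing to polar coordinates, and then to $\sigma=S(r)^{1/\alpha}$, turns (5.1) into
$$
\rho_k(u)=\int_0^\infty w(u/x)\,\Theta_k(x)\,\frac{dx}x,\qquad w(\sigma)=\alpha s_k\,r^{k-2}\Big(\frac{q(r)}{S(r)}\Big)^{k-1}, \tag{5.4}
$$
with $w(\sigma)=0$ for $\sigma\le S(0)^{1/\alpha}$. Since $k\ge2$, $w$ is locally bounded. Also $S(r)=mr^\alpha+O(1)$, where $m=\int|\omega_1|^\alpha\,d\mu>0$.

If $\alpha=1$, then $q(r)\sim2h(0)r^{-1}\log r$. Hence $w(\sigma)\sim c'\sigma^{-k}(\log\sigma)^{k-1}$ with $c'>0$. For $u\ge2$,
$$
u^k(\log u)^{1-k}\,w(u/x)\le Cx^k(1+|\log x|)^{k-1},
$$
while $\Theta_k(x)=O(x^{-k-1})$ by (5.2). By dominated convergence,
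$$
u^k(\log u)^{1-k}\rho_k(u)\to c'\int_0^\infty x^{k-1}\Theta_k(x)\,dx .
$$
Letting $s\uparrow k$ in Lemma 5.2 shows that the last integral is $(k-1)!/(2(2\pi)^k)>0$. This proves (ii).

If $\alpha>1$, then
$$
q(r)=\alpha r^{\alpha-2}\int|x|^{\alpha-2}h(x)\,dx+\frac\alpha r\int\big[(1+y^2)^{\alpha/2-1}-|y|^{\alpha-2}\big]h(y/r)\,dy .
$$
The expression in square brackets is negative and integrable, so the last integral has a finite negative limit as $r\to\infty$. With $\gamma=k-1+\alpha$, it follows that
$$
w(\sigma)=w_0\sigma^{-k}+(w_1+o(1))\sigma^{-\gamma}\qquad(\sigma\to\infty),\qquad w_1<0,
$$
and that $|w(\sigma)-w_0\sigma^{-k}|\le C\sigma^{-\gamma}$ for all $\sigma>0$.

Now $k<\gamma<k\alpha$. In the notation of Lemma 5.2, $\mathcal M(k)=0$, so $w_0\sigma^{-k}$ may be subtracted from $w$ in (5.4) without changing the integral. Dominated convergence gives $u^\gamma\rho_k(u)\to w_1\mathcal M(\gamma)$. This is positive, because $\mathcal M(\gamma)$ has the sign of $\sin((1-\alpha)\pi/2)<0$. ∎

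**Lemma 5.2.** *The function $\Theta_k$ is bounded, and*
$$
\lim_{x\to\infty}x^{k\alpha}\Theta_k(x)=\frac{\Gamma(k\alpha)\sin(k\pi(1-\alpha)/2)}{\pi(2\pi)^k}.
$$
*For $0<s<k\alpha$,*
$$
\mathcal M(s):=\int_0^\infty x^{s-1}\Theta_k(x)\,dx=\frac{\Gamma(s)\,\Gamma(k-s/\alpha)\,\sin((k-s)\pi/2)}{\alpha\pi(2\pi)^k}.
$$

**Proof.** Boundedness is clear. We have
$$
\pi(2\pi)^k\Theta_k(x)=\operatorname{Im}\Big(i^k\int_0^\infty\theta^{k\alpha-1}e^{-i\theta x-\theta^\alpha}d\theta\Big).
$$
For $x>0$, move the path of integration to the ray $\arg\theta=-\pi/8$, on which both $i\theta$ and $\theta^\alpha$ have positive real part. Replacing $\theta$ by $\theta/x$ gives the limit, by dominated convergence. On the same ray Fubini's theorem applies, and $\int_0^\infty x^{s-1}e^{-i\theta x}dx=\Gamma(s)(i\theta)^{-s}$ gives $\mathcal M(s)$. ∎

For a Gaussian field, the mean crossing rates reveal only the variance and the second spectral moments. In the stable case they reveal everything.

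**Corollary 5.3.** *Within the class of harmonisable S$\alpha$S fields considered here, the law of $f$ is determined by the functions $u\mapsto\mathbb E\chi(A_u(f,M))$, as $M$ ranges over points and line segments. Within the isotropic subclass, one point and one segment suffice.*

**Proof.** A point gives the marginal law, and hence $\alpha$ and $S(0)$. A segment $J$ with unit direction $e$ then gives $R_J$. The function $S_e(r)=S(re)$ is strictly increasing for $r>0$. Applying (4.2) in rotated coordinates, with $Q_J(re)=S_e'(r)/r$, gives
$$
R_J(\theta)=\frac{i\theta^\alpha}\pi\int_{S(0)}^\infty e^{-\theta^\alpha s}\,\frac{ds}{S_e^{-1}(s)} .
$$
Uniqueness of Laplace transforms determines $S_e$. Its Taylor coefficients at $0$ are $\binom{\alpha/2}{l}\int(e\cdot\omega)^{2l}d\mu$, and none of the binomial coefficients vanishes, since $0<\alpha<2$. These moments, for all $e$, determine the symmetrisation of the compactly supported measure $\mu$, and hence the law of $f$. ∎

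## 6. Moving averages

Our last class was not treated in [3]. Let
$$
f(t)=\int g(t-s)\,L(ds),
$$
where $L$ is an S$\alpha$S random measure with Lebesgue control measure. We take $g=e^{-V}$, where $V$ is smooth, $\nabla^2V\ge cI$ for some $c>0$, and all derivatives of $V$ of order two or more are bounded. Put
$$
S_{IK}(\theta,\xi)=\int|\theta g+\xi\cdot\nabla g|^\alpha\,\det\big(g^{-1}\nabla^2g\big)_{IK}\,dt .
$$

**Theorem 6.1.** *The functions $S_{IK}$ are smooth in $\theta>0$, and (3.2) and (4.3) hold for all $u$, with*
$$
S(v)=\int|g+v\cdot\nabla g|^\alpha\,dt,\qquad C_{IK}(v)=-\partial_\theta^pS_{IK}(1,v).
$$

**Proof.** The jumps of $L$ of size at most one give a field all of whose derivatives have finite variance, and which is therefore smooth by Sobolev's inequality. The other jumps give a sum that converges locally in every $C^d$, since the derivatives of $g$ have Gaussian decay. So $f$ has $C^\infty$ paths.

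The map $t\mapsto y=\nabla g/g=-\nabla V(t)$ is a diffeomorphism of $\mathbb R^N$, and its inverse has bounded derivatives of all orders. Consequently $Z$ is non-degenerate, and
$$
S_{IK}(\theta,\xi)=\int|\theta+\xi\cdot y|^\alpha\,w_{IK}(y)\,dy
$$
for a Schwartz function $w_{IK}$.

For $\xi\ne0$, the image of $w_{IK}(y)dy$ under $y\mapsto s=\xi\cdot y$ has a density $|\xi|^{-1}h(s/|\xi|)$, where $h$ ranges over a bounded set of Schwartz functions. The $l$-th derivative of this density is at most $C_l|s|^{-l-1}$, uniformly in $\xi$.

Fix $\theta_0>0$, and split the density with a smooth cutoff that is supported in $|s+\theta_0|\le\theta_0/2$ and equals $1$ near $-\theta_0$. In the inner part, derivatives in $\theta$ can be moved onto the density. In the outer part, $|\theta+s|^\alpha$ is smooth for $\theta$ near $\theta_0$. So $S_{IK}$ is smooth in $\theta$ near $\theta_0$, with derivatives bounded polynomially in $\xi$. For $\xi=0$ this is obvious.

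The measure $\nu$ is the image of $c|x|^{-1-\alpha}dx\,dt$ under $(x,t)\mapsto x(g,\nabla g,\nabla^2g)(t)$. Take $\tau_\delta=e^{-\delta^2w^2/2}$, where $w=xg(t)$ is the first coordinate. This is a damping, because $\lambda_\delta=C\delta^\alpha\int g^\alpha dt$ and because $|\nabla g|/g$ and $|\nabla^2g|/g$ grow only polynomially.

With $W_0$ a standard normal variable,
$$
\psi^\delta(\theta,\xi,B)=-\int g^\alpha\;\mathbb E\big|\theta+\delta W_0+\xi\cdot\nabla g/g+B\cdot\nabla^2g/g\big|^\alpha\,dt .
$$
It follows that $\psi^\delta_{IK}=-i^p\,\partial_\theta^p\,\mathbb ES_{IK}(\theta+\delta W_0,\xi)$. The cutoff argument in the proof of Theorem 4.1, together with homogeneity, now gives (4.1). ∎

For example, take $g\propto e^{-|t|^2/2}$ with $\int g^\alpha dt=1$. Under the weight $g^\alpha$, the coordinates of $t$ are independent normal variables with variance $1/\alpha$. Moreover $\det(-g^{-1}\nabla^2g)_{II}=1-\sum_{l\in I}t_l^2$. Put $U(\theta,r)=\mathbb E|\theta+rW_0/\sqrt\alpha|^\alpha$. Gaussian integration by parts shows that, for $\theta>0$, (3.5) holds without a limit, with
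$$
\psi_p^\perp=-\Big(1-\frac p\alpha\Big)(-i\partial_\theta)^pU,\qquad
\psi_p^\parallel=-(-i\partial_\theta)^{p+1}\Big[\Big(1-\frac{p+1}\alpha\Big)U-\frac{r^2}{\alpha^2}\,\partial_\theta^2U\Big].
$$
Thus a single special function gives the densities $\rho_k$ in all dimensions.

## 7. The other Lipschitz-Killing curvatures

As in [3], the remaining curvatures come from Crofton's formula. For a compact set $A$ of positive reach, and with the usual normalisation of the invariant measure $dE$ on $(N-j)$-dimensional affine subspaces, this reads [13]
$$
\int\mathcal L_k(A\cap E)\,dE=\begin{bmatrix}j+k\\k\end{bmatrix}\mathcal L_{j+k}(A),\qquad
\begin{bmatrix}j+k\\k\end{bmatrix}=\frac{\Gamma(\frac{j+k+1}2)\,\Gamma(\frac12)}{\Gamma(\frac{j+1}2)\,\Gamma(\frac{k+1}2)},
$$
where $\mathcal L_0=\chi$.

**Theorem 7.1.** *Let $f$ be isotropic and satisfy (A) and (B). For every compact convex $M$, every $u$ and $0\le j\le N$,*
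$$
\mathbb E\mathcal L_j(A_u(f,M))=\sum_{k=0}^{N-j}\begin{bmatrix}j+k\\k\end{bmatrix}\mathcal L_{j+k}(M)\,\rho_k(u).
$$

**Proof.** By Lemma 8.2, applied conditionally on $f_2$, $u$ is almost surely regular. Near $M$, the set $\{f\ge u\}$ is then a $C^2$ domain, and none of its outward normals is opposite to an outward normal of $M$ at the same point. By [13, Theorem 4.10], the intersection $A_u$ has positive reach. Hence
$$
\mathcal L_j(A_u)=\int\chi(A_u(f,M\cap E))\,dE .
$$
By (3.7) and (3.9), the mean absolute value of the integrand is at most $\sum_k\bar\rho_k\mathcal L_k(M\cap E)$, which is integrable in $E$. So we may take expectations under the integral, apply (3.4) to $M\cap E$, and use Crofton's formula once more. ∎

## 8. Appendix: Conditional laws and the existence of expectations

Three facts were postponed in Section 3. The first gives a meaning to conditioning on an exact value of $Z$.

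**Lemma 8.1.** *Let $X=(Z,H)$ be infinitely divisible with exponent $\psi$, and suppose that $e^{\psi(\cdot,0)}$ decays faster than any power.*

*(i) There is a weakly continuous family of finite measures $P_z$ such that*
$$
\int e^{iB\cdot H}P_z(dH)=\frac1{(2\pi)^{N+1}}\int e^{-i\zeta\cdot z+\psi(\zeta,B)}\,d\zeta, \tag{8.1}
$$
*and $X$ has law $P_z(dH)\,dz$.*

*(ii) If $(Z',H')$ is infinitely divisible and independent of $X$, then the family associated with the sum is $\mathbb E\,P_{z-Z'}(\cdot-H')$.*

*(iii) If $X$ has moments of all orders and $m$ is a polynomial, then $z\mapsto\int m(H)P_z(dH)$ is a Schwartz function with Fourier transform $m(-i\partial_B)e^\psi|_{B=0}$. Its seminorms are bounded in terms of $m$, the moments of $X$ and the decay of $e^{\psi(\cdot,0)}$.*

**Proof.** The function $(-\operatorname{Re}\psi)^{1/2}$ is even and subadditive, so
$$
|e^{\psi(\zeta,B)}|\le|e^{\psi(\zeta,0)}|^{1/2}\,e^{-\operatorname{Re}\psi(0,B)}. \tag{8.2}
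$$
The right side of (8.1) is therefore continuous in $(z,B)$. It is the limit as $\varepsilon\to0$ of $\mathbb E\{\gamma_\varepsilon(z-Z)e^{iB\cdot H}\}$, where $\gamma_\varepsilon$ is the centred normal density with covariance $\varepsilon^2I$. Hence it is positive definite in $B$. Bochner's theorem, Lévy's continuity theorem and Fourier inversion give (i). Part (ii) follows by comparing the transforms (8.1).

Under the hypothesis of (iii), the first derivatives of $\psi$ are $O(1+|\eta|)$ and the higher ones are bounded, with constants controlled by the moments of $X$. By (8.2) we can differentiate (8.1) in $B$ any number of times. So $P_z$ has all moments, and $\int m\,dP_z$ is the inverse Fourier transform of the Schwartz function $m(-i\partial_B)e^\psi|_{B=0}$. ∎

The second fact is a Kac-Rice formula at a fixed level. General formulae for unsigned counts can be found in [5, 7]. For the signed count on a convex set, a direct argument is shorter and gives exactly what we need.

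**Lemma 8.2.** *Let $f$ be a $C^2$ random field near $M$, not necessarily stationary. Suppose that $(f,\nabla f,\nabla^2f)(t)$ has law $P_{t,z}(dH)\,dz$, where $P_{t,z}$ is jointly measurable and weakly continuous in $z$, and that*
$$
\int(1+|H|)^{N+1}P_{t,z}(dH)\le C(1+|z|)^{-N-3},\qquad t\in M. \tag{8.3}
$$
*Then each $u$ is almost surely regular, and*
$$
\mathbb E\chi(A_u)=\int_{\mathbb R^N}\int_u^\infty\int\det\big(I-D(x)-HD(x)\big)\,P_{t(x),(w,n(x))}(dH)\,dw\,dx. \tag{8.4}
$$
*Furthermore, $\mathbb E|\chi(A_u)|$ is at most the corresponding absolute integral, and for $u=-\infty$ the right side of (8.4) equals $1$.*

**Proof.** Regularity follows from Bulinskaya's argument. The map $x\mapsto(f(t(x))-u,F(x))\in\mathbb R^{N+1}$ has a density that is bounded uniformly in $x$. On the event that the $C^2$ norm of $f$ is at most a given constant, the map has a bounded Lipschitz constant and its zeros lie in a fixed ball. A zero then forces the map to be $O(\varepsilon)$ at one of $O(\varepsilon^{-N})$ grid points, and this has probability $O(\varepsilon)$.

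We next show that $Y_\varepsilon$ of (2.2) converges in $L^1$. Let $h$ be smooth and non-decreasing, vanishing on $(-\infty,u]$ and equal to $1$ near $+\infty$. Let $Y_\varepsilon(h)$ be (2.2) with $h(f(t(x)))$ in place of the indicator.

We have $\partial_\varepsilon\phi_\varepsilon=-\operatorname{div}V_\varepsilon$, where $V_\varepsilon(y)=\varepsilon^{-1}y\,\phi_\varepsilon(y)$. For Lipschitz $F$, Piola's identity gives, in the sense of distributions,
$$
(\operatorname{div}V_\varepsilon)(F)\det F'=\operatorname{div}\big(\operatorname{adj}(F')\,V_\varepsilon(F)\big).
$$
Since $V_\varepsilon(F)$ has compact support, integration by parts yields
$$
\frac d{d\varepsilon}Y_\varepsilon(h)=\int h'(f\circ t)\,\big(D\,(\nabla f\circ t)\big)\cdot\operatorname{adj}(F')\,V_\varepsilon(F)\,dx .
$$
Because $Dn=0$, we have $D(x)\nabla f(t(x))=-D(x)F(x)$. This vector has length at most $\varepsilon$ wherever $V_\varepsilon(F(x))\neq0$. Also $|V_\varepsilon|\le\phi_\varepsilon$. Hence
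$$
\Big|\frac d{d\varepsilon}Y_\varepsilon(h)\Big|\le C\varepsilon\int h'(f\circ t)\,\big(1+|\nabla^2f\circ t|\big)^{N-1}\phi_\varepsilon(F)\,dx .
$$
By (8.3) and $\int h'=1$, the mean of the right side is at most $C\varepsilon$ for $\varepsilon\le1$, with $C$ independent of $h$. Thus
$$
\mathbb E|Y_\varepsilon(h)-Y_{\varepsilon'}(h)|\le C\varepsilon^2,\qquad\varepsilon'<\varepsilon\le1 .
$$
Let $h\uparrow1_{(u,\infty)}$, and then let $\varepsilon'\to0$. Fatou's lemma and Lemma 2.1 give $\mathbb E|Y_\varepsilon-\chi(A_u)|\le C\varepsilon^2$.

Finally,
$$
\mathbb EY_\varepsilon=\int_{\mathbb R^N}\int_u^\infty\int_{\mathbb R^N}\phi_\varepsilon(n(x)-y)\int\det(I-D-HD)\,P_{t(x),(w,y)}(dH)\,dy\,dw\,dx .
$$
The innermost integral is continuous in $y$, by weak continuity and (8.3). The bound (8.3) also supplies an integrable majorant, so $\mathbb EY_\varepsilon$ tends to the right side of (8.4). The same computation with absolute values bounds $\lim\mathbb E|Y_\varepsilon|$. For $u=-\infty$ it gives the last claim, since then $Y_\varepsilon=1$. ∎

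The last lemma controls the effect of a large jump. The obvious bound is of order $L^k$ for a jump of size $L$, and this is not integrable against a stable law in general. The improvement comes from Yomdin's method of subdivision and polynomial approximation [20].

**Lemma 8.3.** *Let $G:[0,1]^k\to\mathbb R^k$ satisfy $\|G\|_{C^q}\le L$, where $q\ge1$ and $L\ge1$. Then*
$$
\int_{[0,1]^k}\mathcal J(G')\,(1+|G|)^{-k-1}\,dt\le C_{k,q}\,L^{k/q}.
$$

**Proof.** Divide the cube into $m^k$ equal subcubes, with $m=\lceil L^{1/q}\rceil$. It suffices to bound the contribution of each by a constant.

Rescale one subcube to unit size, and call the rescaled map $\tilde G$. A $p\times p$ minor of $G'$, multiplied by $dt$, becomes $m^{p-k}$ times the corresponding minor of $\tilde G'$, multiplied by $ds$. So the contribution is at most $\int\mathcal J(\tilde G')(1+|\tilde G|)^{-k-1}ds$.

The derivatives of $\tilde G$ of order $q$ are bounded by a constant. Hence $\tilde G$ is within a constant, in $C^1$ norm, of a polynomial map $\mathsf P$ of degree less than $q$. At the cost of a constant factor we may replace $\tilde G$ by $\mathsf P$.

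Consider the $p\times p$ minor with rows $I$ and columns $K$, and fix the coordinates outside $K$. By Bézout's theorem, each value of $\mathsf P_I$ is taken at no more than $q^p$ points at which this minor is non-zero. The area formula gives
$$
\int\Big|\det\frac{\partial\mathsf P_I}{\partial s_K}\Big|\,(1+|\mathsf P_I|)^{-k-1}\,ds_K\le q^p\int_{\mathbb R^p}(1+|y|)^{-k-1}\,dy<\infty .
$$
Integrating over the remaining coordinates and summing over the minors completes the proof. ∎

## References

[1] R. J. Adler and G. Samorodnitsky. Level crossings of absolutely continuous stationary symmetric $\alpha$-stable processes. *Ann. Appl. Probab.* 7 (1997), 460–493.

[2] R. J. Adler, G. Samorodnitsky and T. Gadrich. The expected number of level crossings for stationary, harmonisable, symmetric, stable processes. *Ann. Appl. Probab.* 3 (1993), 553–575.

[3] R. J. Adler, G. Samorodnitsky and J. E. Taylor. Excursion sets of stable random fields. arXiv:0712.4276 (2007).

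[4] R. J. Adler, G. Samorodnitsky and J. E. Taylor. High level excursion set geometry for non-Gaussian infinitely divisible random fields. *Ann. Probab.* 41 (2013), 134–169.

[5] R. J. Adler and J. E. Taylor. *Random Fields and Geometry.* Springer, 2007.

[6] A. Araujo and E. Giné. *The Central Limit Theorem for Real and Banach Valued Random Variables.* Wiley, 1980.

[7] D. Armentano, J.-M. Azaïs and J. R. León. On a general Kac-Rice formula for the measure of a level set. arXiv:2304.07424.

[8] H. Biermé and A. Desolneux. Crossings of smooth shot noise processes. *Ann. Appl. Probab.* 22 (2012), 2240–2281.

[9] H. Biermé and A. Desolneux. Mean geometry for 2D random fields: level perimeter and level total curvature integrals. *Ann. Appl. Probab.* 30 (2020), 561–607.

[10] N. Chamandy, K. J. Worsley, J. Taylor and F. Gosselin. Tilted Euler characteristic densities for central limit random fields, with application to "bubbles". *Ann. Statist.* 36 (2008), 2471–2507.

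[11] A. de Acosta. Stable measures and seminorms. *Ann. Probab.* 3 (1975), 865–875.

[12] A. de Acosta. Exponential moments of vector valued random series and triangular arrays. *Ann. Probab.* 8 (1980), 381–389.

[13] H. Federer. Curvature measures. *Trans. Amer. Math. Soc.* 93 (1959), 418–491.

[14] S. Kuriki and T. Matsubara. Asymptotic expansion of the expected Minkowski functional for isotropic central limit random fields. arXiv:2011.04953.

[15] R. Lachièze-Rey. Two-dimensional Kac-Rice formula. Application to shot noise processes excursions. arXiv:1607.05467.

[16] M. B. Marcus. Some bounds for the expected number of level crossings of symmetric harmonizable $p$-stable processes. *Stochastic Process. Appl.* 33 (1989), 217–231.

[17] S. M. Robinson. Normal maps induced by linear transformations. *Math. Oper. Res.* 17 (1992), 691–714.

[18] G. Samorodnitsky and M. S. Taqqu. *Stable Non-Gaussian Random Processes.* Chapman and Hall, 1994.

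[19] R. Schneider and W. Weil. *Stochastic and Integral Geometry.* Springer, 2008.

[20] Y. Yomdin. Volume growth and entropy. *Israel J. Math.* 57 (1987), 285–300.
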